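\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{question}[definition]{Question}
\newtheorem{claim}{Claim}[definition]

\newenvironment{claimproof}{\begin{proof}[Proof of claim]}{\end{proof}}

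\title{The Marker-Steinhorn Theorem for pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\small \emph{2020 Mathematics Subject Classification:} 03C64.}

\begin{abstract}
We show that in every tame pair of o-minimal structures the smaller model is stably embedded, and that its induced structure is the original one expanded by four unary predicates. This strengthens the Marker-Steinhorn Theorem. We characterize the theories in which no new structure is ever induced, which settles a question of And\'ujar Guerrero.
\end{abstract}

\section{Introduction}

\subsection{Tame pairs}

Let $\MM\preceq\NN$ be o-minimal structures, and write $(\NN,M)$ for $\NN$ with a predicate naming $M$. The extension, and the pair, are called \emph{tame} when each $a\in N$ has a \emph{standard part} $\st(a)=\sup\{t\in M: t<a\}$ in $M\cup\{\pm\infty\}$. By the Marker-Steinhorn Theorem~\cite{MS}, in a tame pair the trace on $M^n$ of a set definable in $\NN$ is definable in $\MM$. Further proofs are due to Pillay~\cite{Pillay}, to Tressl~\cite{Tressl} for expansions of fields, and to Walsberg~\cite{Walsberg} for expansions of groups. And\'ujar Guerrero~\cite{AG} repaired a gap in the proofs of the general case.

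One would like the same conclusion for all sets definable in $(\NN,M)$, whose definitions may alternate quantifiers over $N$ with quantifiers over $M$. Call the pair \emph{pure} if every subset of $M^n$ that is definable in $(\NN,M)$, with parameters from $N$, is definable in $\MM$. Van den Dries~\cite[Proposition 8.1]{Dries03} proved that tame pairs of o-minimal expansions of ordered fields are pure. The theory of these pairs had been determined by van den Dries and Lewenberg~\cite{DL}. With no algebraic assumption, Pillay~\cite{Pillay} proved completeness, and purity for sets defined without parameters, when $M$ is Dedekind complete and $\NN$ is $|M|^+$-saturated. Such generic pairs were studied further by Baisalov and Poizat~\cite{BP}, and by Cubides Kovacsics, Hils and Ye~\cite{CHY}, who also classified all tame pairs of divisible ordered abelian groups. And\'ujar Guerrero~\cite[Question 2.4]{AG} asked whether every tame pair is pure.

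In this paper we determine the structure induced on $M$ in every tame pair, for every o-minimal theory. The elements of $N$ lying infinitesimally to the right of a point $r\in M$ form a convex set. Record by two unary predicates on $M$ whether this set is non-empty and whether it has a maximum, and do the same on the left. Our main result (Theorem~\ref{thm:main}) is that \emph{the subsets of $M^n$ definable in $(\NN,M)$ are exactly those definable in $\MM$ with these four predicates}. Moreover the theory of this expansion, together with the same information at $\pm\infty$, determines the theory of the pair.

The predicates need not be definable in $\MM$, so the question has a negative answer in general. We find all the possibilities for them (Theorem~\ref{thm:colourings}). It follows that the answer is positive for a theory if and only if each of its models has finitely many non-realized definable $1$-types up to definable bijection (Corollary~\ref{cor:pure}). This covers all o-minimal expansions of ordered groups, though not all theories with definable Skolem functions. We also show that the new sets are always generated, as a Boolean algebra over the old ones, by unary and monotone binary relations (Theorem~\ref{thm:shape}). Finally, every tame pair has NIP (Corollary~\ref{cor:nip}). For expansions of fields this is due to G\"unayd{\i}n and Hieronymi~\cite{GH}.

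Section~\ref{sec:conv} contains notation and background. Section~\ref{sec:obstruction} introduces the predicates. The main theorem is proved in Section~\ref{sec:proof}, and its consequences in Section~\ref{sec:consequences}.

\subsection{Conventions}\label{sec:conv}

We fix a complete o-minimal theory $T$ in a language $L$. As in~\cite{Dries98}, our reference for o-minimality, the order is dense without endpoints. We write $|L|$ for the number of $L$-formulas. Models of $T$ are elementary substructures of a monster model $\UU$. Types and definable closure refer to $L$ unless we say otherwise. Tuples are finite unless we say otherwise. We put $B\gen{a}=\dcl(Ba)$, and write $\rk$ for rank in the pregeometry $\dcl$.

Let $B$ be definably closed. The type over $B$ of an element $c\notin B$ is determined by its cut, which has two \emph{sides} $B_{<c}$ and $B_{>c}$. The side $B_{<c}$ is \emph{principal} if it is empty or has a maximum, and dually for $B_{>c}$. We use the following standard facts.

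\begin{enumerate}[(F1)]
\item For $c\notin B$, the type $\tp(c/B)$ is isolated if and only if both sides are principal. In a model containing $B$, every non-empty $B$-definable set has a point whose type over $B$ is isolated. There is a model that is atomic over $B$ (see~\cite{PS}).
\item If $c,c'\notin B$ and $c'=h(c)$ for a $B$-definable function $h$, then $h$ restricts to a continuous strictly monotone bijection $J\to J'$ between $B$-definable open intervals containing $c$ and $c'$. It maps $J\cap B$ onto $J'\cap B$. So it matches the sides of the two cuts, and principal sides correspond to principal sides.
\end{enumerate}

Our starting point is the Marker-Steinhorn Theorem itself.

\begin{fact}[{\cite{MS}, \cite[Theorem 2.3]{AG}}]\label{fact:MS}
If $\NN$ is a tame extension of $\MM$, then $\tp(a/M)$ is definable for every $a\in N^n$.
\end{fact}

We call the non-realized definable $1$-types over $M$ \emph{rational}. They are the types $r^+$ immediately to the right of $r\in M\cup\{-\infty\}$, and $r^-$ immediately to the left of $r\in M\cup\{+\infty\}$. If $\tp(a/M)$ is definable, then every element of $M\gen{a}\setminus M$ realizes a rational type.

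Let $p=r^{\pm}$ be rational and let $B\supseteq M$ be definably closed. We write $p(B)$ for the set of realizations of $p$ in $B$. A realization $e'$ is \emph{further out} than a realization $e$ if $e$ lies strictly between $r$ and $e'$. The words \emph{outermost}, \emph{innermost} and \emph{outward cofinal} refer to this order. The phrase ``for $t\in M$ near $p$'' means for all $t\in M$ in some interval belonging to $p$.

We need two extensions of $p$ to $B$. The first is the definable extension $p|B$. The second, written $p^B$, consists of the $L(B)$-formulas that hold for $t\in M$ near $p$. Its realizations are the realizations of $p$ that are further out than all of $p(B)$. The \emph{outer side} of $p^B$ is the one containing the points of $M$ near $p$. It is never principal. The \emph{inner side} is principal exactly when $p(B)$ is empty or has an outermost element.

\subsection{The obstruction}\label{sec:obstruction}

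\begin{example}\label{ex:dlo}
Let $\MM=(\mathbb R,<)$ and let $E\subseteq R\subseteq\mathbb R$ be arbitrary. Immediately after each $r\in R$ insert a copy of $(0,1]$ if $r\in E$, and a copy of $(0,1)$ otherwise. The result is a dense linear order $\NN$ without endpoints, and so a tame elementary extension of $\MM$. Both $R$ and $E$ are definable in $(\NN,M)$. The same can be done, independently, on the left of each point.
\end{example}

\begin{definition}
The \emph{colouring} of a tame pair $(\NN,M)$ is the following function on the rational types over $M$:
\[
\chi(p)=\begin{cases}
0 & \text{if } p(N)=\emptyset,\\
1 & \text{if } p(N) \text{ is non-empty and has no outermost element},\\
2 & \text{if } p(N) \text{ has an outermost element}.
\end{cases}
\]
We let $\MM^\chi$ be the expansion of $\MM$ by the four unary predicates
\[
\{r\in M:\chi(r^+)=i\},\qquad \{r\in M:\chi(r^-)=i\}\qquad (i=1,2),
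\]
and by nullary predicates giving the colours of $(-\infty)^+$ and $(+\infty)^-$. An outermost element of some $p(N)$ is called an \emph{end}, and $\End(t)$ says that $t$ is an end.
\end{definition}

Tame pairs form an elementary class. The structure $\MM^\chi$ and the set of ends are $\emptyset$-definable in the pair, uniformly across this class.

Two rational types are \emph{equivalent}, written $p\sim q$, if some $M$-definable function sends a realization of $p$ to a realization of $q$. Each rational type has exactly one principal side over $M$. So by (F2) such a function gives a bijection $p(B)\to q(B)$ that preserves the outward order, for every definably closed $B\supseteq M$. Hence $\sim$ is an equivalence relation, and colourings are constant on its classes.

We call $p$ \emph{rigid} if every $M$-definable function that maps $p(\UU)$ into itself is the identity on $p(\UU)$. If $p$ is not rigid, then some $M$-definable permutation of $p(\UU)$ moves every point outward. In that case $p(B)$ has neither an outermost nor an innermost element, for any definably closed $B\supseteq M$. In particular only rigid types can have colour $2$.

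\section{Proof of the main theorem}\label{sec:proof}

We use a back-and-forth argument over $M$, in the tradition of~\cite{Pillay} and~\cite{CHY}. Since our pairs are not generic, we have to know which cuts over $M\gen{a}$ a saturated tame pair can omit. Sections~\ref{sec:choice} and~\ref{sec:cuts} provide the means to show that the colouring accounts for all of them.

\subsection{Choice points}\label{sec:choice}

A \emph{midpoint function} on an interval $J$ is a definable function $\mu$ with $s<\mu(s,t)<t$ for all $s<t$ in $J$. We call $c\in\UU$ a \emph{choice point} if some open interval containing $c$ has a midpoint function, defined with any parameters. This property depends only on $\tp(c/\emptyset)$. If $c$ lies in a model, the interval and the function can be chosen over that model. Choice points are an elementary substitute for the non-trivial points of Peterzil and Starchenko~\cite{PeS}. We do not need their trichotomy theorem.

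\begin{lemma}\label{lem:choice}
If $c\in B\gen{b_1,\dots,b_n}$, where $n\geq 1$, and $c$ is not a choice point, then $c\in B\gen{b_i}$ for some $i$.
\end{lemma}
\begin{proof}
Suppose that there is no such $i$. Pass to a minimal subtuple that defines $c$ over $B$, and add all but two of its coordinates to $B$. We may thus assume that $n=2$, and that any two of $c,b_1,b_2$ are independent over $B$ and define the third.

Write $b_2=F(c,b_1)$ with $F$ definable over $B$. At the generic point $(c,b_1)$, the function $F$ is continuous and locally strictly monotone in each variable. So there is an open box around this point on which $F$ is continuous, and strictly monotone in each variable in a fixed direction. For $t$ close to $c$ define $\phi(t)$ by $F(c,\phi(t))=F(t,b_1)$. Then $\phi$ is continuous and strictly monotone, and $\phi(c)=b_1$.

For a small interval $J\ni c$, the function $G(s,t)=F(s,\phi(t))$ on $J\times J$ is continuous and strictly monotone in each variable. The two directions agree, because $G(t,c)=G(c,t)$. So for $s<t$ in $J$ the value $G(s,t)$ lies strictly between $G(s,s)$ and $G(t,t)$. There is then a unique $\mu\in(s,t)$ with $G(\mu,\mu)=G(s,t)$. This defines a midpoint function on $J$, a contradiction.
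\end{proof}

\begin{lemma}\label{lem:rigid}
Let $p$ be a rigid type over $M$. Then $p(M\gen{b})$ is finite for every tuple $b$, and no realization of $p$ is a choice point.
\end{lemma}
\begin{proof}
By symmetry let $p=r^+$. We show by induction on $n$ that, if $e_1>\dots>e_n$ realize $p$, then $M\gen{e_1,\dots,e_n}$ does not meet $(r,e_n)$. Let $B=M\gen{e_1,\dots,e_{n-1}}$. By induction $e_n\models p|B$. Suppose that $r<f(e_n)<e_n$ with $f$ definable over $B$. Then $r<f(t)<t$ for all $t>r$ close enough to $r$. Since $\MM\preceq\UU$, some $M$-definable function has the same property. This contradicts rigidity.

It follows that distinct realizations of $p$ are independent over $M$, which gives the first assertion. If a realization of $p$ were a choice point, we could apply a midpoint function repeatedly, starting from two nearby realizations. This would produce infinitely many realizations of $p$ in a set of the form $M\gen{b}$.
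\end{proof}

The next lemma compensates for the absence of definable choice.

\begin{lemma}\label{lem:isolation}
Let $\MM$ be $|L|^+$-saturated, let $\MM\preceq\MM_1$, and suppose that $\tp(a/M_1)$ is definable over $M$. Let $D=M\gen{d}$ for a tuple $d$ from $M_1$. If $t\in M_1$ has isolated type over $D$, then it has isolated type over $D\gen{a}$.
\end{lemma}
\begin{proof}
We may assume that $t\notin D$. Then $t$ lies in an interval $(r,r')$ that is disjoint from $D$ and has endpoints in $D\cup\{\pm\infty\}$. It is enough to show that $(r,r')\cap D\gen{a}$ is finite.

Suppose that $r\in M\cup\{-\infty\}$, and let $p=r^+$ over $M$. All points of $(r,r']$ realize $p$, and $r'$ is the innermost element of $p(D)$. So $p$ is rigid and Lemma~\ref{lem:rigid} applies. The case $r'\in M\cup\{+\infty\}$ is symmetric.

Now suppose that $r,r'\in D\setminus M$. We assume that there is some $x\in(r,r')\cap D\gen{a}$, and derive a contradiction. The set $\{y\in M_1:y<x\}$ is definable in $\MM_1$ over $D$, so its supremum $s$ is $r$ or $r'$. We have $x\notin M\gen{a}$, as otherwise $s\in M$. Also $x\notin D$. By Lemma~\ref{lem:choice}, applied over $M$ to the tuple $ad$, the element $x$ is a choice point. Since $[r,r']\cap M=\emptyset$, the elements $x$ and $s$ have the same type. So $s$ is a choice point too.

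Let $S$ be the set of elements of $M\gen{a}$ whose standard part is a choice point of $M$. Since $M\gen{a}$ has finite rank over $M$, there is a tuple $b=(b_1,\dots,b_k)$ from $S$ with $S\subseteq M\gen{b}$.

\begin{claim}\label{claim:short}
$x\in D\gen{b}$.
\end{claim}
\begin{claimproof}
Choose $\MM_0\preceq\MM$ of size at most $|L|$ such that $\tp(a/M_1)$ is definable over $M_0$, the tuple $b$ lies in $M_0\gen{a}$, and $x=f(a,d)$ and $s=\rho(d)$ for $M_0$-definable functions $f$ and $\rho$. By saturation there is a tuple $d'$ in $M$ realizing $\tp(d/M_0)$. Then $d$ and $d'$ have the same type over $M_0a$. Put $x'=f(a,d')$.

By means of the definition of $\tp(a/M_1)$, the equality $\rho(d)=\sup\{y\in M_1:y<f(a,d)\}$ is expressed by a formula in $\tp(d/M_0)$. Hence $\st(x')=\rho(d')$. This element has the same type as $s$, so it is a choice point. Thus $x'\in S\subseteq M\gen{b}$.

As $\tp(a/M)$ is an heir of $\tp(a/M_0)$, the tuple $a$ has the same rank over $M_0$ and over $M$, and so also over $M_0d'$. By additivity of rank, every tuple from $M_0\gen{d'a}$ has the same rank over $M_0d'$ as over $M$. Applying this to $b$ and to $bx'$ we get $\rk(x'/M_0d'b)=\rk(x'/Mb)=0$. So $x'\in M_0\gen{d'b}$, and therefore $x\in M_0\gen{db}$.
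\end{claimproof}

Write $x=\tau(b)$ with $\tau$ definable over $D$. Each $b_i$ lies in a closed interval $J_i$ that has endpoints in $M$ and carries an $M$-definable midpoint function $\mu_i$. Every non-empty $D$-definable subset of $J_i$ meets $D$: if it is finite this is clear, and otherwise we apply $\mu_i$ to the endpoints of one of its intervals. Choosing one coordinate at a time, we see that every non-empty $D$-definable subset of $J_1\times\dots\times J_k$ has a point with coordinates in $D$. Apply this to the set of $z\in J_1\times\dots\times J_k$ with $r<\tau(z)<r'$, which contains $b$. We obtain a point $\tau(z)$ in $D\cap(r,r')$, a contradiction.
\end{proof}

\subsection{Parametrized cuts}\label{sec:cuts}

In this subsection $\MM$ is $|L|^+$-saturated and $A=M\gen{a}$, where $\tp(a/M)$ is definable. We call $X\subseteq A$ \emph{parametrized} if $X=g(P)$, where $P\subseteq M^k$ is definable in $\MM$ and $g$ is an $A$-definable function whose domain contains $P$.

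By definability of $\tp(a/M)$, the intersection of a parametrized set with an $A$-definable set is parametrized. So is its intersection with $p(A)$ for a rational type $p$, since realizing $p$ is expressed by a quantifier over $M$. Images of parametrized sets under $A$-definable functions are clearly parametrized.

We first show that a single variable suffices to approach the cut above a parametrized set. The preorder on parameters, and its analysis through the fibers over the first coordinate, follow~\cite{AG} (see also~\cite{Walsberg}).

\begin{lemma}\label{lem:curve}
Let $c\notin A$. Suppose that $A_{<c}$ is not principal and has a cofinal parametrized subset. Then there are a rational type $p$, a realization $e$ of $p^A$ and an $A$-definable function $h$ such that $h(e)=c$, and $h(t)<c$ for $t\in M$ near $p$.
\end{lemma}
\begin{proof}
Let $X=g(P)$ be cofinal in $A_{<c}$, with $P\subseteq M^k$ and $k\geq 1$ minimal. The relation $g(m)\leq g(m')$ is a linear preorder on $P$, definable in $\MM$, with no maximum. No fiber of $P$ over the first coordinate is cofinal in $P$. For $k>1$ this holds by minimality, and for $k=1$ it holds because the fibers are points. So every fiber has a strict upper bound in $P$.

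Take an $|M|^+$-saturated $\MM_1\succeq\MM$ such that $\tp(a/M_1)$ is the definable extension of $\tp(a/M)$. Let $P_1$ be the set defined in $\MM_1$ by the formula for $P$. The preorder on $P_1$ is still given by $g$. Some element of $P_1$ lies strictly above all of $P$. Let $s$ be its first coordinate. The set $Z$ of upper bounds in $P_1$ for the fiber over $s$ is non-empty by elementarity. It is definable over $Ms$, and $g(m)>X$ for all $m\in Z$.

Using (F1), choose $m=(m_1,\dots,m_k)\in Z$ so that each $m_i$ has isolated type over $M\gen{s,m_1,\dots,m_{i-1}}$. By Lemma~\ref{lem:isolation} each $m_i$ has isolated type over $A\gen{s,m_1,\dots,m_{i-1}}$. So $m$, and hence $g(m)$, has isolated type over $A\gen{s}$. It follows that $A\gen{s}$ has a greatest element among those that are at most $g(m)$. Write this element as $h(s)$, with $h$ definable over $A$. Then
\[
X<h(s)\leq g(m).
\]

Let $I=\{t\in M: h(t)\leq g(m')\text{ for some }m'\in P\}$. This set is definable in $\MM$, and $h(I)\subseteq A_{<c}$. For each $x\in X$, the formula that defines $\{t\in I:h(t)>x\}$ in $\MM$ is satisfied in $\MM_1$ by $s$, so this set is non-empty. Thus $h(I)$ is cofinal in $A_{<c}$.

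Recall that $A_{<c}$ has no maximum. By the monotonicity theorem there is an $A$-definable open interval $J$ on which $h$ is strictly monotone and such that $h(I\cap J)$ is cofinal in $A_{<c}$. The set $I\cap J$ is definable in $\MM$. If $h$ increases on $J$, then $I\cap J$ has no maximum and we put $p=(\sup (I\cap J))^-$. If $h$ decreases we put $p=(\inf (I\cap J))^+$. In both cases, for each $x\in A_{<c}$ we have $x<h(t)<c$ for $t\in M$ near $p$. So $h$ sends realizations of $p^A$ to realizations of $\tp(c/A)$, and an automorphism over $A$ provides $e$.
\end{proof}

The outer side of $q^A$ is approached by a parametrized set, namely an interval of $M$. For the inner side we have the opposite.

\begin{lemma}\label{lem:inner}
Let $q$ be a rational type that is not rigid, and suppose that $q(A)\neq\emptyset$. Then no parametrized subset of $q(A)$ is outward cofinal in $q(A)$.
\end{lemma}
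\begin{proof}
By symmetry let $q=r^+$. Fix an $M$-definable function $\theta$ that permutes $q(\UU)$ and satisfies $\theta(t)>t$ there.

\begin{claim}\label{claim:one}
There is $e\in q(A)$ such that $q(M\gen{e})$ is cofinal in $q(A)$.
\end{claim}
\begin{claimproof}
Put $A_i=M\gen{a_1,\dots,a_i}$, and let $i$ be least such that $q(A_i)$ is cofinal in $q(A)$. Then $i\geq1$. Put $B=A_{i-1}$ and choose $e\in q(A_i)$ above $q(B)$. Then $e\models q^B$, and $A_i=B\gen{e}$ by exchange.

Consider an element $f(e)\geq e$ of $q(A_i)$, where $f$ is $B$-definable. For $t\in M$ near $q$ put $f_0(t)=\st(f(t))$. This function is definable in $\MM$. For every $s\in M$ with $s>r$, the formula $t\leq f(t)<s$ belongs to $q^B$, and so $t\leq f_0(t)\leq s$ for $t\in M$ near $q$. Hence $f_0$ maps $q(\UU)$ into itself. For $t\in M$ near $q$, the element $\theta(f_0(t))$ of $M$ exceeds $\st(f(t))$, so it exceeds $f(t)$. As $e\models q^B$, we conclude that $f(e)<\theta(f_0(e))\in q(M\gen{e})$.
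\end{claimproof}

Suppose that a parametrized set $g(P)\subseteq q(A)$ is cofinal. Then every $Z\subseteq q(A)$ of size at most $|L|$ has a strict upper bound in $q(A)$. Indeed, as $q(A)$ has no maximum, the definable sets $\{m\in P:g(m)>z\}$ for $z\in Z$ have the finite intersection property, and $\MM$ is $|L|^+$-saturated. Now $q(M\gen{e})$ is the union of at most $|L|$ sets of the form $f(e,M^k)\cap q(\UU)$, with $f$ a $\emptyset$-definable partial function. By Claim~\ref{claim:one} one of these sets must be cofinal in $q(A)$. We may therefore assume that $A=M\gen{e}$.

Let $c\models q^A$, and let $p$ and $h$ be given by Lemma~\ref{lem:curve}. Neither side of $q^A$ is principal, so by (F2) the same holds for $p^A$. In particular $p(A)\neq\emptyset$. That is, some $M$-definable function $f$ sends $e$ to a realization of $p$. This function sends points of $M$ near $q$ to points of $M$ near $p$, and so it sends realizations of $q^A$ to realizations of $p^A$. Thus $H=h\circ f$ maps the set of realizations of $q^A$ into itself, and
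\begin{equation}\label{eq:swap}
H(t)<c<t\qquad\text{for $t\in M$ near $q$.}
\end{equation}
So the formula $H(t)<t$ belongs to $q^A$, which gives $H(c)<c$ and $H(H(c))<H(c)$. By (F2), $H$ is strictly monotone on an $A$-definable interval around $c$, and these inequalities show that it is increasing. Hence $H(t)>H(c)$ for $t\in M$ near $q$. But $H(t)\in A$, and $H(c)$ has the same type over $A$ as $c$. So $H(t)>c$, which contradicts~\eqref{eq:swap}.
\end{proof}

\subsection{The proof}\label{sec:bf}

\begin{proposition}\label{prop:bf}
Let $(\NN,M)$ and $(\NN',M')$ be $|L|^+$-saturated tame pairs with colourings $\chi$ and $\chi'$, and let $\sigma:\MM^\chi\to(\MM')^{\chi'}$ be an isomorphism. Let $a\in N^n$ and $a'\in (N')^n$, where $n\geq0$. Suppose that the map $\sigma\cup\{a\mapsto a'\}$ is $L$-elementary, and that each $a_i$ is an end if and only if $a'_i$ is. Then this map is elementary in the language of pairs.
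\end{proposition}
\begin{proof}
We identify $M$ with $M'$ along $\sigma$, so that $\chi=\chi'$. Call tuples $a,a'$ \emph{matched} if they satisfy the hypotheses. It suffices to show that matched tuples form a back-and-forth system over $M$. By symmetry we only need, given matched $a,a'$ and $c\in N$, to find $c'\in N'$ such that $ac$ and $a'c'$ are matched. Let $A=M\gen{a}$ and $A'=M\gen{a'}$, and let $\iota:A\to A'$ be the elementary bijection over $M$ that sends $a$ to $a'$.

\begin{claim}\label{claim:ends}
An element $x\in A$ is an end if and only if $\iota(x)$ is.
\end{claim}
\begin{claimproof}
An end $x$ realizes a rigid type. By Lemmas~\ref{lem:rigid} and~\ref{lem:choice} we have $x=f(a_i)$ for some $i$ and some $M$-definable $f$. The function $f$ witnesses an equivalence of rational types, so it preserves the outward order, both in $N$ and in $N'$. Hence $a_i$ is an end. So is $a'_i$, and so is $f(a_i')=\iota(x)$. The converse is symmetric.
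\end{claimproof}

The claim settles the case $c\in A$, so let $c\notin A$. Since the claim applies to all matched tuples, exchange allows us to replace $c$ by any element of $A\gen{c}\setminus A$.

\medskip
\noindent\emph{Case 1: some element of $A\gen{c}\setminus A$ realizes a rigid type $p$.}
We may assume that $c\models p$. The set $p(A)$ is finite by Lemma~\ref{lem:rigid}. The sets $p(N)$ and $p(N')$ are non-empty dense orders without an innermost element, and one has an outermost element if and only if the other does. By Claim~\ref{claim:ends}, $p(A)$ contains an end if and only if $p(A')$ does. So there is $c'\in p(N')\setminus A'$ whose position relative to $p(A')$ corresponds to that of $c$ relative to $p(A)$, and which is an end if and only if $c$ is. This element is as required.

\medskip
Outside Case~1 the element $c$ does not realize a rigid type, so no element with the same type over $M$ is an end. It is then enough to realize $\iota(\tp(c/A))$ in $N'$.

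\medskip
\noindent\emph{Case 2: Case 1 fails, and $A\gen{c}$ realizes a rational type $p$ with $p(A)=\emptyset$.}
We may assume that $c\models p$. The type $p$ has a unique extension to $A'$, and it is realized in $N'$ because $\chi(p)\neq0$.

\medskip
\noindent\emph{Case 3: Cases 1 and 2 fail.}
An isolated type over $A'$ is realized in $N'$, so we assume that $\tp(c/A)$ is not isolated. By symmetry suppose that $A_{<c}$ is not principal. For each $\emptyset$-definable partial function $g(u,v)$ with $|u|=n$, put
\[
P_g=\{m\in M^{|v|}:g(a,m)<c\},\qquad Q_g=\{m\in M^{|v|}:g(a,m)>c\}.
\]
These sets are definable in $\MM$ by Fact~\ref{fact:MS}. An element $t\in N'$ realizes $\iota(\tp(c/A))$ if and only if
\begin{equation}\label{eq:conditions}
g(a',P_g)<t<g(a',Q_g)
\end{equation}
for all $g$. Each of these conditions is a single formula of the pair $(\NN',M)$, and there are at most $|L|$ of them. By saturation it suffices to satisfy finitely many, say those for $g_1,\dots,g_l$.

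If some $x\in A$ satisfies $g_j(a,P_{g_j})<x<g_j(a,Q_{g_j})$ for all $j$, then $\iota(x)$ satisfies these instances of~\eqref{eq:conditions}. Suppose that there is no such $x$. Then one of the sets $g_j(a,P_{g_j})$ is cofinal in $A_{<c}$, and one of the sets $g_j(a,Q_{g_j})$, call it $Y$, is coinitial in $A_{>c}$.

Lemma~\ref{lem:curve} gives $p$, $e$ and $h$ with $e\models p^A$ and $h(e)=c$. By exchange $e\in A\gen{c}\setminus A$. Since Cases 1 and 2 fail, $p$ is not rigid and $p(A)\neq\emptyset$. Restrict $h$ to a bijection $J\to J'$ as in (F2). It matches the outer side of $p^A$ with $A_{<c}$, and so it matches the inner side with $A_{>c}$. Therefore the parametrized set $h^{-1}(Y\cap J')\cap p(A)$ is outward cofinal in $p(A)$. This contradicts Lemma~\ref{lem:inner}.
\end{proof}

Call a formula \emph{bounded} if it is built from $L$-formulas and the predicates of $\MM^\chi$ using Boolean connectives and quantifiers that range over $M$.

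\begin{theorem}[Marker-Steinhorn Theorem for pairs]\label{thm:main}
Let $\MM$ be an o-minimal structure and $\NN$ a tame elementary extension, with colouring $\chi$.
\begin{enumerate}[(i)]
\item A subset of $M^n$ is definable in $(\NN,M)$ with parameters from $N$ if and only if it is definable in $\MM^\chi$ with parameters from $M$. It is $\emptyset$-definable in $(\NN,M)$ if and only if it is $\emptyset$-definable in $\MM^\chi$.
\item A tame pair $(\NN',M')$ with colouring $\chi'$ is elementarily equivalent to $(\NN,M)$ if and only if $(\MM')^{\chi'}\equiv\MM^\chi$.
\item In $(\NN,M)$, every formula $\varphi(u_1,\dots,u_n)$ is equivalent to a Boolean combination of bounded formulas and the formulas $\End(u_i)$.
\end{enumerate}
\end{theorem}
\begin{proof}
All three statements may be proved after passing to elementary extensions of the pairs. We take the pairs to be special, of one strong limit cardinality whose cofinality exceeds $|L|$ (see~\cite[Section 10.4]{Hodges}). They are then $|L|^+$-saturated. The structures $\MM^\chi$ and $(\MM')^{\chi'}$ are special of the same cardinality, and they remain special when at most $|L|$ constants are named. Elementarily equivalent special structures of equal cardinality are isomorphic.

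In (i) and (ii), one direction holds because $\MM^\chi$ is uniformly $\emptyset$-definable in the pair. The other direction of (ii) is Proposition~\ref{prop:bf} for empty tuples.

For (i), let $X\subseteq M^n$ be definable in the pair over a tuple $a$. By Fact~\ref{fact:MS}, $\tp(a/M)$ is definable over a set $C\subseteq M$ of size at most $|L|$. We take $C=\emptyset$ if $a$ is empty. Suppose that $b,b'\in M^n$ have the same type over $C$ in $\MM^\chi$. Some automorphism $\sigma$ of $\MM^\chi$ fixes $C$ pointwise and sends $b$ to $b'$. The map $\sigma\cup\{a\mapsto a\}$ is $L$-elementary, so Proposition~\ref{prop:bf} shows that $b\in X$ if and only if $b'\in X$. By saturation and compactness, $X$ is definable in $\MM^\chi$ over $C$.

For (iii), it suffices by compactness to show that tuples $a,a'$ which agree on the listed formulas have the same type in the pair. Let $c$ be a possibly infinite tuple enumerating a set $C$ as above. For each $L$-formula $\psi(u,v)$, let $\delta_\psi(v,c)$ define $\psi(a,M^{|v|})$. Consider the following conditions on a tuple $w$ from $M$: it realizes the type of $c$ in $\MM^\chi$, and for every $\psi$
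\[
(\forall v\in M)\,\bigl(\psi(a',v)\leftrightarrow\delta_\psi(v,w)\bigr).
\]
The satisfiability of finitely many of these conditions is expressed by a bounded formula in $a'$, and this formula holds of $a$. So all the conditions are satisfied by some $c'$. Let $\sigma$ be an automorphism of $\MM^\chi$ with $\sigma(c)=c'$. Then $\sigma\cup\{a\mapsto a'\}$ is $L$-elementary, and Proposition~\ref{prop:bf} applies.
\end{proof}

\section{Consequences}\label{sec:consequences}

\subsection{Pure pairs}

The two restrictions on colourings noted in Section~\ref{sec:obstruction} are the only ones.

\begin{theorem}\label{thm:colourings}
Let $\chi$ be a function from the rational types over $M$ to $\{0,1,2\}$. Then $\chi$ is the colouring of a tame extension of $\MM$ if and only if it is constant on equivalence classes and takes the value $2$ only at rigid types.
\end{theorem}
\begin{proof}
Let $\chi$ satisfy the two conditions. Choose a representative from each class of non-zero colour. List the representatives as $(p_k)_{k\in K}$, for a linear order $K$, so that each one of colour $2$ occurs exactly once, and each one of colour $1$ occurs on a set of indices with no least element. By compactness there are elements $e_k$ with $e_k\models p_k|M\gen{e_j:j<k}$ for all $k$. Let $A=M\gen{e_k:k\in K}$. A finite tuple of the $e_k$ realizes a product of definable types, so every element of $A\setminus M$ realizes a rational type.

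\begin{claim}\label{claim:realized}
Every rational type $q$ realized in $A$ is equivalent to some $p_k$.
\end{claim}
\begin{claimproof}
There are $k_1<\dots<k_n=k$ such that $q$ is omitted in $B=M\gen{e_{k_1},\dots,e_{k_{n-1}}}$ and is realized by $f(e_k)$, for a $B$-definable function $f$. Write $p_k=r^{\pm}$ and $q=s^{\pm}$, with independent signs. The side of $p_k|B$ that faces $r$ is principal. The cut of $f(e_k)$ over $B$ has just one principal side, and that side ends at $s$. By (F2), $f(t)$ tends to $s$ from the side of $q$ as $t$ tends to $r$ from the side of $p_k$, with limits taken in $\UU$. This is a first-order condition over $M$ on the parameters of $f$. So some $M$-definable function satisfies it, and $p_k\sim q$.
\end{claimproof}

Thus $q(A)$ is non-empty exactly when $\chi(q)\neq0$. Let $q$ be one of the representatives. If $q$ is not rigid, then $\chi(q)=1$ and $q(A)$ has no outermost element. Suppose that $q$ is rigid and $x\in q(A)$. By Lemmas~\ref{lem:rigid} and~\ref{lem:choice}, $x\in M\gen{e_k}$ for some $k$. Then $p_k\sim q$, so $p_k=q$, and $x=e_k$ by rigidity. Hence $q(A)=\{e_k:p_k=q\}$, where smaller indices lie further out. So $q(A)$ has an outermost element exactly when $\chi(q)=2$.

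Let $\NN$ be atomic over $A$. A non-definable $1$-type over $M$ is omitted in $A$, so it has a unique extension to $A$, and this extension is not isolated. Hence $\NN$ is tame over $\MM$. The types $q^A$ are not isolated either. So for every rational $q$ the set $q(A)$ is outward cofinal in $q(N)$, and it is empty only if $q(N)$ is. Therefore the colouring of $(\NN,M)$ is $\chi$.
\end{proof}

We can now answer \cite[Question 2.4]{AG} for each o-minimal theory.

\begin{corollary}\label{cor:pure}
\leavevmode
\begin{enumerate}[(i)]
\item An elementary pair $(\NN,M)$ of o-minimal structures is pure if and only if every subset of $M$ definable in the pair is definable in $\MM$.
\item All tame pairs of models of $T$ are pure if and only if every model of $T$ has finitely many rational types up to equivalence.
\item If $T$ expands the theory of ordered groups, then every tame pair of models of $T$ is pure. Its theory is determined by $T$, by whether $N$ realizes $0^+$, and by whether $N$ realizes $(+\infty)^-$.
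\end{enumerate}
\end{corollary}
\begin{proof}
(i) The condition on subsets of $M$ implies that the pair is tame and that the predicates of $\MM^\chi$ are definable in $\MM$. Apply Theorem~\ref{thm:main}(i).

(ii) Suppose that $\MM$ has infinitely many classes. Up to symmetry, there is a strictly monotone sequence $(r_i)_{i<\omega}$ in $M$ such that the types $r_i^+$ are pairwise inequivalent. Give colour $1$ to the classes of the $r_i^+$ with $i$ even, and colour $0$ to all other classes. Theorem~\ref{thm:colourings} yields a tame pair with this colouring. It is not pure, since $\{r:\chi(r^+)=1\}$ is not a finite union of points and intervals.

For the converse, take a tame pair. By Theorem~\ref{thm:main}(i) we must show that its four predicates are finite unions of points and intervals. For this we may assume that the pair is $\omega$-saturated. Let $q_1,\dots,q_l$ represent the classes. These types are definable over a finite set $C\subseteq M$. Each set $K_j=\{r\in M:r^+\sim q_j\}$ is a union of $C$-definable sets, one for each $\emptyset$-definable family of functions that might witness the equivalence. The $K_j$ partition $M$, so by saturation each of them is definable in $\MM$. The set $\{r:\chi(r^+)=i\}$ is a union of some of the $K_j$. The argument for $r^-$ is the same.

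(iii) Translations and $t\mapsto -t$ show that every rational type is equivalent to $0^+$ or to $(+\infty)^-$. The map $t\mapsto 2t$ shows that neither is rigid. Apply Theorem~\ref{thm:main}(i) and (ii).
\end{proof}

Definable Skolem functions cannot replace the group in (iii).

\begin{example}
Let $V$ be a sufficiently saturated and homogeneous ordered $\mathbb Q$-vector space with a distinguished element $1>0$. Let $O$ be the convex hull of $\mathbb Q$ in $V$. Put $\mu(s,t)=\min\{(s+t)/2,\,s+1,\,t+1\}$ and
\[
\MM=(V,<,0,t\mapsto t+1,\mu).
\]
This structure is o-minimal. It has definable Skolem functions, since $0$, $t\pm1$ and $\mu$ select a point from every interval. Let $s\notin O$. Each automorphism $\alpha$ of $V$ that fixes $1$ induces an automorphism of $\MM$, which sends $s+x$ to $s+\alpha(x)$ for $x\in O$ and fixes all other points.

Suppose that $r\notin s+O$ and that a definable function $f$ witnesses $r^+\sim s^+$. Let $V_0$ be the span of $1$ and the elements $b-s$, where $b$ runs over the parameters of $f$. Choose $\varepsilon\in O\setminus V_0$ with $s+\varepsilon\in f(r+O)$, and choose $\alpha$ fixing $V_0$ pointwise and moving $\varepsilon$. The induced automorphism fixes the parameters of $f$ and all of $r+O$, but it moves $s+\varepsilon$. This is impossible. As $O$ has infinitely many cosets, $\MM$ has infinitely many classes of rational types. So it has a tame extension $\NN$ such that $(\NN,M)$ is not pure.
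\end{example}

\subsection{The new definable sets}

Naming a unary set in an o-minimal structure can produce very complicated definable sets, as happens with $\mathbb Z$ in the real field. Colourings do not behave in this way. Call $R\subseteq M^2$ \emph{monotone} if, in each of its two variables, it is either closed upwards or closed downwards.

\begin{theorem}\label{thm:shape}
Let $(\NN,M)$ be a tame pair. Every subset of $M^n$ definable in the pair is a Boolean combination of sets definable in $\MM$, sets $\{x:x_i\in U\}$ and sets $\{x:(x_i,x_j)\in R\}$, where $U\subseteq M$ and $R\subseteq M^2$ are definable in $\MM^\chi$ and $R$ is monotone.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:main}(i) it suffices to prove this, without parameters, for sets that are $\emptyset$-definable in $\MM^\chi$. We may assume that the pair is $|L|^+$-saturated.

For $t\in M$ put $\kappa(t)=(\chi(t^-),\chi(t^+))$. If an $M$-definable function $f$ is continuous and strictly increasing near $t$, then $\kappa(f(t))=\kappa(t)$. If it is continuous and strictly decreasing near $t$, then $\kappa(f(t))$ is $\kappa(t)$ reversed.

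Let $\MM^\flat$ be the structure on $M$ given by the predicates for $\chi$ and all subsets of $M^2$ that are $\emptyset$-definable in $\MM$. For a tuple $y$ in $M$ put $[y]=\dcl(\emptyset)\cup\bigcup_i\dcl(y_i)$. A \emph{gap} of $[y]$ is a maximal convex subset of $M\setminus[y]$.

\begin{claim}\label{claim:constant}
If $z\in\dcl(y)\setminus[y]$, then $\kappa$ is constant on an open interval that contains $z$ and has endpoints in $[y]\cup\{\pm\infty\}$.
\end{claim}
\begin{claimproof}
We use induction on the least number $k$ of coordinates of $y$ needed to define $z$. Say these are $y_1,\dots,y_k$, so $k\geq2$. Write $z=F(y_1,y_k)$ with $F$ definable over $y_2,\dots,y_{k-1}$, and put $B=\dcl(y_1,\dots,y_{k-1})$. By minimality and (F2), $F(y_1,\cdot)$ is continuous and strictly monotone near $y_k$, and so is $F(\cdot,y_k)$ near $y_1$. Since $y_k\notin B$, there is a $B$-definable open interval $J\ni y_k$ with two properties. First, $F(y_1,\cdot)$ is continuous and strictly monotone on $J$. Second, the functions $F(\cdot,t)$ for $t\in J$ are continuous and strictly monotone near $y_1$, all in the same direction.

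So $\kappa$ is constant on $F(y_1,J)$, which is an open interval around $z$ with endpoints in $B\cup\{\pm\infty\}$. If an endpoint is not in $[y]\cup\{\pm\infty\}$, the induction hypothesis gives an interval around it. That interval overlaps $F(y_1,J)$, and we take the union.
\end{claimproof}

\begin{claim}\label{claim:gap}
If $\kappa$ is constant on a gap of $[y]$, then all points of this gap have the same type over $y$ in $\MM^\flat$.
\end{claim}
\begin{claimproof}
Let $W$ be the union of the gaps on which $\kappa$ is constant. A $\emptyset$-definable unary function that is defined on a gap $C$ is either constant on $C$, or maps $C$ monotonically onto a gap. In the second case the image lies in $W$ if $C$ does.

Consider the pairs of tuples $z,z'$ such that $yz$ and $yz'$ satisfy the same $L$-formulas in at most two of their coordinates, and $z_i=z_i'$ whenever $z_i\notin W$. For such a pair, $z_i$ and $z_i'$ are equal or lie in one gap contained in $W$. So the relation is symmetric and $\kappa(z_i)=\kappa(z_i')$. Two points of the given gap form such a pair. It remains to check the extension property. Let $w\in M$.

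If $w\notin W$, take $w'=w$. For every $\emptyset$-definable $f$ defined at $z_i$, the elements $f(z_i)$ and $f(z_i')$ are equal or lie in one gap contained in $W$. So they compare in the same way with $w$, and $\tp(z_iw)=\tp(z_i'w)$.

If $w\in W$, use the order isomorphism $[yz]\to[yz']$ induced by $yz\mapsto yz'$. Let $w'$ be the image of $w$ if $w\in[yz]$, and otherwise a realization of the image of its cut. Then $zw,z'w'$ is again such a pair.
\end{claimproof}

We next show that the pairs $y,y'$ having the same type both in $\MM$ and in $\MM^\flat$ form a back-and-forth system. Given $z\in M$, choose $z_1$ and $z_2$ such that $yz$ has the type of $y'z_1$ in $\MM$, and the type of $y'z_2$ in $\MM^\flat$. If $z_1=z_2$ we are done. Otherwise they lie in one gap $C$ of $[y']$. If $C\cap\dcl(y')=\emptyset$, they have the same type over $y'$ in $\MM$, and we take $z_2$. If not, Claims~\ref{claim:constant} and~\ref{claim:gap} show that they have the same type over $y'$ in $\MM^\flat$, and we take $z_1$. By compactness, every formula of $\MM^\chi$ is equivalent to a Boolean combination of formulas of $\MM$ and formulas of $\MM^\flat$.

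Finally we show that $\MM^\flat$ eliminates quantifiers down to its $\emptyset$-definable unary sets and monotone relations. The argument is that of Simon~\cite[Proposition 4.1]{Simon}, with both directions of monotonicity allowed (see also~\cite{MT}).

By cell decomposition and monotonicity, the basic binary relations of $\MM^\flat$ are Boolean combinations of unary conditions and of sets $\{(s,t):s\in I,\ t<f(s)\}$ and $\{(s,t):s\in I,\ t\leq f(s)\}$, where $f$ is weakly monotone on a point or interval $I$. Each such set is the intersection of $I\times M$ with a monotone relation. Complements and transposes of monotone relations are monotone. So it suffices to eliminate the quantifier from
\[
\exists t\,\Bigl(U(t)\wedge\bigwedge_i R_i(t,u_i)\wedge\bigwedge_j S_j(t,v_j)\Bigr),
\]
where $u_i$ and $v_j$ are single variables other than $t$, the $R_i$ are monotone and closed downwards in $t$, and the $S_j$ are monotone and closed upwards in $t$. Adding the relation $M^2$ if necessary, we may assume that both lists are non-empty. Initial segments of $M$ are linearly ordered by inclusion, and so are final segments. Hence the formula is equivalent to
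\[
\bigwedge_{i,j}\exists t\,\bigl(U(t)\wedge R_i(t,u_i)\wedge S_j(t,v_j)\bigr).
\]
Each conjunct is a monotone relation evaluated at $(u_i,v_j)$.
\end{proof}

To deduce NIP we use two transfer results.

\begin{fact}\label{fact:nip}
\leavevmode
\begin{enumerate}[(i)]
\item \textup{\cite[Corollary 2.6]{CS}} An elementary pair of models of an NIP theory has NIP, provided that each of its formulas is equivalent to a formula of the base language preceded by quantifiers over the smaller model.
\item \textup{\cite[Section 2, final proposition]{JS}} Let $D$ be a stably embedded definable set in an NIP structure. If the induced structure on $D$ is expanded to an NIP structure, then the corresponding expansion of the ambient structure has NIP.
\end{enumerate}
\end{fact}

\begin{corollary}\label{cor:nip}
Every tame pair of o-minimal structures has NIP.
\end{corollary}
\begin{proof}
Let $(\NN,M)$ be tame, with colouring $\chi$. The fibers of a monotone relation form a chain, so monotone relations have NIP. By Theorem~\ref{thm:shape}, $\MM^\chi$ has NIP.

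By Theorem~\ref{thm:colourings} there is a tame extension $\MM_1$ of $\MM$ whose colouring is constantly $1$. By Fact~\ref{fact:MS} we may place it so that $\tp(N/M_1)$ is definable over $M$. Let $\NN_1$ be atomic over $\dcl(NM_1)$. As in the proof of Theorem~\ref{thm:colourings}, $\NN_1$ is tame over $\MM_1$, and hence over $\MM$. Suppose that $x\in N_1$ realizes a rational type $p=r^\pm$ over $M$. Its standard part over $M_1$ is $r$ or lies in $p(M_1)$, so some element of $p(M_1)$ is further out than $x$. Thus the colouring of $(\NN_1,M)$ is constantly $1$.

By Theorem~\ref{thm:main}(iii) and Fact~\ref{fact:nip}(i), the pair $(\NN_1,M)$ has NIP. By Theorem~\ref{thm:main}(i), $M$ is stably embedded in it, with induced structure $\MM$. So by Fact~\ref{fact:nip}(ii) its expansion by the predicates of $\MM^\chi$ has NIP. Since $\NN\preceq\NN_1$, a bounded formula has the same truth value at a tuple from $N$ in this expansion as in $(\NN,M)$. Hence bounded formulas have NIP in $(\NN,M)$. So do the unary formulas $\End(u_i)$, and Theorem~\ref{thm:main}(iii) completes the proof.
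\end{proof}

For expansions of fields, Hieronymi and Nell~\cite{HN} proved that tame pairs are distal. We leave the general case open.

\begin{question}
Is every tame pair of o-minimal structures distal?
\end{question}

\begin{thebibliography}{CHY21}

\bibitem[AG23]{AG}
P.~And\'ujar Guerrero.
\newblock The Marker-Steinhorn Theorem.
\newblock arXiv:2306.09897.

\bibitem[BP98]{BP}
Y.~Baisalov and B.~Poizat.
\newblock Paires de structures o-minimales.
\newblock \emph{J. Symbolic Logic} 63 (1998), 570--578.

\bibitem[CS13]{CS}
A.~Chernikov and P.~Simon.
\newblock Externally definable sets and dependent pairs.
\newblock \emph{Israel J. Math.} 194 (2013), 409--425.

\bibitem[CHY21]{CHY}
P.~Cubides Kovacsics, M.~Hils and J.~Ye.
\newblock Beautiful pairs.
\newblock arXiv:2112.00651.

\bibitem[Dri98]{Dries98}
L.~van den Dries.
\newblock \emph{Tame Topology and O-minimal Structures}.
\newblock Cambridge University Press, 1998.

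\bibitem[Dri05]{Dries03}
L.~van den Dries.
\newblock Limit sets in o-minimal structures.
\newblock In \emph{O-minimal Structures, Lisbon 2003}, Cuvillier, 2005.

\bibitem[DL95]{DL}
L.~van den Dries and A.~H. Lewenberg.
\newblock $T$-convexity and tame extensions.
\newblock \emph{J. Symbolic Logic} 60 (1995), 74--102.

\bibitem[GH11]{GH}
A.~G\"unayd{\i}n and P.~Hieronymi.
\newblock Dependent pairs.
\newblock \emph{J. Symbolic Logic} 76 (2011), 377--390.

\bibitem[HN17]{HN}
P.~Hieronymi and T.~Nell.
\newblock Distal and non-distal pairs.
\newblock \emph{J. Symbolic Logic} 82 (2017), 375--383.

\bibitem[Hod93]{Hodges}
W.~Hodges.
\newblock \emph{Model Theory}.
\newblock Cambridge University Press, 1993.

\bibitem[JS20]{JS}
F.~Jahnke and P.~Simon.
\newblock NIP henselian valued fields.
\newblock \emph{Arch. Math. Logic} 59 (2020), 167--178. arXiv:1606.08472.

\bibitem[MS94]{MS}
D.~Marker and C.~Steinhorn.
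\newblock Definable types in o-minimal theories.
\newblock \emph{J. Symbolic Logic} 59 (1994), 185--198.

\bibitem[MT18]{MT}
S.~Moconja and P.~Tanovi\'c.
\newblock Does weak quasi-o-minimality behave better than weak o-minimality?
\newblock arXiv:1811.05228.

\bibitem[PeS98]{PeS}
Y.~Peterzil and S.~Starchenko.
\newblock A trichotomy theorem for o-minimal structures.
\newblock \emph{Proc. London Math. Soc.} 77 (1998), 481--523.

\bibitem[Pil94]{Pillay}
A.~Pillay.
\newblock Definability of types, and pairs of o-minimal structures.
\newblock \emph{J. Symbolic Logic} 59 (1994), 1400--1409.

\bibitem[PiS86]{PS}
A.~Pillay and C.~Steinhorn.
\newblock Definable sets in ordered structures. I.
\newblock \emph{Trans. Amer. Math. Soc.} 295 (1986), 565--592.

\bibitem[Sim11]{Simon}
P.~Simon.
\newblock On dp-minimal ordered structures.
\newblock \emph{J. Symbolic Logic} 76 (2011), 448--460.

\bibitem[Tre04]{Tressl}
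M.~Tressl.
\newblock Valuation theoretic content of the Marker-Steinhorn theorem.
\newblock \emph{J. Symbolic Logic} 69 (2004), 91--93.

\bibitem[Wal19]{Walsberg}
E.~Walsberg.
\newblock The Marker-Steinhorn theorem via definable linear orders.
\newblock \emph{Notre Dame J. Form. Log.} 60 (2019), 701--706.

\end{thebibliography}

\end{document}
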